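# Minimum-comparison sorting of partial orders is coNP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of items with an unknown linear order is to be sorted by pairwise comparisons, and a partial order $P$ records what is already known. Let $S(P)$ be the least number of further comparisons that suffices in the worst case. Exhaustive searches have evaluated $S(P)$ since the 1960s, and it has been approximated since the work of Fredman in 1976. Whether it can be computed in polynomial time has, to our knowledge, remained open. We prove that it cannot unless P = NP: deciding $S(P)\le k$ is coNP-hard, already for interval orders. It is also coNP-hard to decide whether the information-theoretic lower bound can be attained. For posets with $n$ elements, it is NP-hard to approximate $S(P)$ with additive error $n^{1-\varepsilon}$, whereas error $O(n)$ is known to be achievable in randomized polynomial time.

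## 1 Introduction and overview

Suppose that five items are to be sorted and two of them have already been compared. If the other three are inserted by binary search, they have in turn 3, 4 and 5 possible places, at a cost of $2+2+3=7$ comparisons. Yet six comparisons are enough [13, §5.3.1]. The saving comes from comparing two unplaced items with each other before asking where either belongs.

Such savings make optimal sorting hard to understand. The task is a game in which one player picks two items and an adversary says which is smaller. Its positions are partial orders, and the value of a position is the number of comparisons still needed. We show that evaluating positions is intractable. The main difficulty is that a reduction cannot forbid any comparison, so the sorter is free to compare items from unrelated gadgets.

Section 2 fixes notation and reviews earlier work. Section 3 defines the decision problem, an auxiliary insertion game, and the posets that we use. The main results are stated in Section 4 and proved in Section 5. Section 6 derives two further consequences, and Section 7 lists open problems.

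## 2 Preliminaries and related work

Posets are finite and are given by a list of their elements and relations. Logarithms are to base 2, and a power of two is one of $1,2,4,\dots$ We write $n$ for the number of elements of a poset $P$ and $e(P)$ for its number of linear extensions.

**Definition 2.1.** $S(P)$ is the least depth of a decision tree that identifies an unknown linear extension of $P$ by questions of the form "is $x<y$?".

**Observation 2.1 (information bound).** If $P$ can be sorted with $r$ comparisons, then $e(P)\le 2^r$.

**Definition 2.2.** A poset is an *interval order* if its elements can be represented by real intervals so that $x<y$ exactly when the interval of $x$ lies wholly to the left of that of $y$. The *linear sum* $P\oplus P'$ puts every element of $P$ below every element of $P'$.

For antichains, the study of $S$ goes back to Ford and Johnson [5]. Wells [21] showed by computer that twelve items need one comparison more than the information bound. Later searches, including those of Peczarski [16] and of Stober and Weiß [20], determined the value for up to 22 items. These searches repeatedly decide whether a given poset can be sorted with a given number of comparisons.

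For general posets, the information bound is close to the truth.

**Theorem 1 (Fredman [6]).** $S(P)\le\log e(P)+2n$.

Kahn and Saks [12] proved that $S(P)=O(\log e(P))$, and Kahn and Kim [11] reached this bound with a polynomial-time algorithm. Cardinal et al. [2] use $(1+\varepsilon)\log e(P)+O_\varepsilon(n)$ comparisons. Faster algorithms with $O(\log e(P))$ comparisons are known for interval orders [8] and for arbitrary posets [7, 9, 18]. None of these results determines $S(P)$ exactly.

The complexity of $e(P)$ itself is well understood.

**Theorem 2 (Brightwell and Winkler [1]; Dyer, Frieze and Kannan [3]).** Computing $e(P)$ is #P-complete, and $e(P)$ has a fully polynomial randomized approximation scheme.

This does not settle the complexity of $S(P)$, which is a small integer and is not determined by $e(P)$. Hardness of optimal search is known when the instance specifies which questions may be asked: see Hyafil and Rivest [10] for arbitrary tests, and Pikhurko [17] for comparisons along the edges of a given graph. These are the closest hardness results known to us. In our problem all comparisons are allowed.

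Our proof borrows three ideas. Refuting a comparison by counting linear extensions is the pruning rule of [21, 16, 20]. Separating legitimate moves from moves that lose at once is standard in the complexity of games [4, 19]. Repeating a formula until a monotone sequence of assignments becomes constant is a device of Lokshtanov, Marx and Saurabh [14].

## 3 Definitions of the sorting and insertion games

**Definition 3.1.** SORTABILITY

*Instance:* A poset $P$ and an integer $k$.
*Question:* Is $S(P)\le k$?

Our instances consist of a long sorted list and some additional items, called keys, each known to lie between two members of the list. We describe them first on a coarse scale.

**Definition 3.2.** An *insertion system* $\Sigma$ has keys $x=1,\dots,m$. Key $x$ has a *window* $[A_x,B_x]$ and a *spare* $d_x$. Here $A_x,B_x,d_x$ are nonnegative integers, and $B_x-A_x$ is a power of two.

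**Definition 3.3.** In each round of the *insertion game* on $\Sigma$, Sorter picks an unplaced key and Adversary places it at an integer in its window. Several keys may be placed at the same integer. The *load* of $x$ is the number of keys placed in $[A_x,B_x]$ before $x$ is picked. Sorter wins if the load of every key is at most its spare.

**Definition 3.4.** Let $w$ assign nonnegative integer weights to the nonnegative integers, with finite total $|w|$. Key $x$ is *overloaded* by $w$ if
$$\sum_{A_x\le u<B_x} w(u)>d_x .$$
We call $w$ an *obstruction* if it overloads more than $|w|$ keys.

**Definition 3.5.** Given $\Sigma$, let $p$ be the least odd integer with
$$p\ge 1000+2m+\max_x\,(B_x+d_x),$$
and let $N$ be the least power of two with $N\ge p^{24}$. Put
$$l_x=NA_x+\lfloor Nx/p\rfloor,\qquad r_x=NB_x+\lfloor Nx/p\rfloor-d_x .$$
The poset $P_\Sigma$ is generated by a chain $c_0<c_1<\dots<c_{pN}$ and the relations $c_{l_x}<x<c_{r_x}$ for all keys $x$. Its *budget* is
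$$K_\Sigma=\sum_x\log\bigl(N(B_x-A_x)\bigr).$$

*Gap* $g$ is the space between $c_g$ and $c_{g+1}$. Key $x$ lies in one of the gaps of $I_x=\{l_x,\dots,r_x-1\}$. Thus $|I_x|$ falls short of a power of two by exactly $d_x$. The shifts $\lfloor Nx/p\rfloor$ will ensure that repeated halving gives different keys different midpoints.

**Observation 3.1.** $P_\Sigma$ has $O(p^{25})$ elements. It is an interval order: represent $c_i$ by $[i,i]$ and $x$ by $[l_x+\frac13,\,r_x-\frac13]$.

## 4 Main complexity results

**Theorem 3.** SORTABILITY is coNP-hard, even for interval orders. More precisely, from a 3-CNF formula $F$ one can compute in polynomial time an interval order $P_F$ and an integer $K_F$ such that
$$S(P_F)=\begin{cases}K_F&\text{if $F$ is unsatisfiable,}\\ K_F+1&\text{if $F$ is satisfiable.}\end{cases}$$

Hence $S(P)$ is not computable in polynomial time unless P = NP. Moreover, sortability has no polynomial-size, efficiently checkable certificates unless NP = coNP.

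The difficulty persists when the information bound is supplied with the input.

**Theorem 4.** It is coNP-hard to decide whether $S(P)=\lceil\log e(P)\rceil$, even if $P$ is an interval order and the value of $\lceil\log e(P)\rceil$ is given.

**Theorem 5.** For every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate $S(P)$ on $n$-element interval orders with additive error at most $n^{1-\varepsilon}$.

By Theorems 1 and 2, additive error $O(n)$ is achievable in randomized polynomial time. The exponent in Theorem 5 is therefore best possible unless NP ⊆ BPP.

## 5 Proofs of the main complexity results

We begin with two upper bounds.

**Lemma 6.** SORTABILITY is in PSPACE.

*Proof.* No pair needs to be compared twice. A depth-first evaluation of the game tree therefore stores at most $\binom n2+1$ posets at a time. ∎

**Lemma 7.** If Sorter wins the insertion game on $\Sigma$, then $S(P_\Sigma)\le K_\Sigma$. If Sorter can ensure that at most one key has load above its spare, then $S(P_\Sigma)\le K_\Sigma+1$.

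*Proof.* Keep the chain and the keys inserted so far in one sorted list. When the strategy picks $x$, insert $x$ by binary search between $c_{l_x}$ and $c_{r_x}$. If it falls into gap $g$, report to the strategy that Adversary has placed it at $\lfloor g/N\rfloor$.

Every $g\in I_x$ satisfies $\lfloor g/N\rfloor\in[A_x,B_x]$. So the reported move is legal, and the number of earlier keys between $c_{l_x}$ and $c_{r_x}$ is at most the load $\lambda$ of $x$. The search thus has at most $N(B_x-A_x)-d_x+\lambda$ outcomes. If $\lambda\le d_x$, it takes at most $\log(N(B_x-A_x))$ comparisons. Otherwise one more suffices, because $\lambda<m<N$. ∎

The corresponding lower bound holds for every sorting algorithm.

**Lemma 8.** If $\Sigma$ has an obstruction, then $S(P_\Sigma)>K_\Sigma$.

For example, three keys with window $[0,1]$ and spare 1 have the obstruction $w(0)=2$. With $N=4$ and no shifts, they would form the example of Section 1, where the budget of six comparisons can be met. The lemma says that such savings disappear in the posets of Definition 3.5.

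### 5.1 Proof of Lemma 8

Let $w$ be an obstruction. Suppose that a decision tree of depth at most $K_\Sigma$ sorts $P_\Sigma$. We may assume that it never asks a question whose answer is already implied.

Call a comparison *legitimate* if it compares a key with a chain element. We describe answers to legitimate comparisons that steer two keys into the same gap. We then show that the tree can never afford to compare two keys.

**Targets.** A *target* is an integer $\lfloor N(u+t/p)\rfloor$, where $u\ge0$ and $m<t<p$ are integers. We need two facts.

- Targets given by distinct pairs $(u,t)$ differ by at least $\lfloor N/p\rfloor$. So an interval of gaps containing two targets has more than $N/p$ elements.
- If $A_x\le u<B_x$, then all $p-1-m$ targets belonging to $u$ lie in $I_x$. They are at least $l_x$ because $t>x$, and they are less than $NB_x\le r_x$.

Since $|w|<m$, we can form a set $Q$ by taking $w(u)$ targets belonging to each $u$. For each overloaded key $x$, choose $Q_x\subseteq Q\cap I_x$ with $|Q_x|=d_x+1$. For every other key, let $Q_x$ be any $d_x+1$ targets in $I_x$; there are enough by the choice of $p$. More than $|Q|$ keys are overloaded, so the pigeonhole principle gives the following.

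**Fact 5.1.** Whenever one element is chosen from each $Q_x$, two of the chosen elements coincide.

**The invariant.** We follow a path from the root for as long as the comparisons are legitimate. For each key we maintain a nonempty interval of gaps $J_x$ and a power of two $s_x\le pN$. Write
$$\delta_x=s_x-|J_x|,\qquad \Pi=\prod_x s_x .$$
The following conditions will hold.

- **(a)** The current knowledge is exactly that each key $x$ lies in a gap of $J_x$.
- **(b)** The remaining tree has depth at most $\log\Pi$.
- **(c)** $\delta_x<|Q_x\cap J_x|$ for every key $x$.

They hold at the root with $J_x=I_x$ and $s_x=N(B_x-A_x)$, since then $\delta_x=d_x$. Later $\delta_x$ may be negative.

Let $E$ be the number of linear extensions consistent with the answers so far. By (a), these are obtained by choosing a gap in $J_x$ for each $x$ and then ordering the keys within each gap arbitrarily. Together with (b) and Observation 2.1, this gives
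$$\prod_x|J_x|\le E\le\Pi. \tag{1}$$
Put $\eta=p^3/N\le p^{-21}$.

**Claim 5.1.** Conditions (a)–(c) imply the following.

1. For every set $Y$ of keys, $\prod_{x\in Y}|J_x|\ge(1-\eta)\prod_{x\in Y}s_x$.
2. For every key, $|\delta_x|\le 2p^4$ and $|J_x|\le 2s_x$.
3. If $s_x\le p^{10}$, then $|J_x|=s_x$ and $J_x$ contains a target.

*Proof.* If $\delta_x\ge1$, then $J_x$ contains two targets by (c), so $s_x>N/p$. Condition (c) also gives $\delta_x\le d_x<p$. Hence $|J_x|/s_x\ge1-p^2/N$. This inequality is trivial when $\delta_x\le0$. Part 1 follows because $m<p$.

Apply part 1 to all keys other than $x$, and use (1). We get $|J_x|\le s_x/(1-\eta)\le(1+2\eta)s_x$. Thus $-\delta_x\le2\eta s_x\le2p^4$, which proves part 2.

If $s_x\le p^{10}$, then $2\eta s_x<1$, so the integer $\delta_x$ is nonnegative. It is not positive, since $s_x\le N/p$. Hence $\delta_x=0$, and (c) supplies a target. ∎

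**Answering legitimate comparisons.** Such a comparison splits some $J_x$ into nonempty intervals $J'$ and $J''$. By Claim 5.1(3), $s_x\ge2$. We have
$$\Bigl(\frac{s_x}2-|J'|\Bigr)+\Bigl(\frac{s_x}2-|J''|\Bigr)=\delta_x<|Q_x\cap J'|+|Q_x\cap J''|.$$
So one of the two parts, call it $J$, satisfies $s_x/2-|J|<|Q_x\cap J|$. We answer that $x$ lies in $J$, replace $J_x$ by $J$, and halve $s_x$. This preserves (a)–(c).

Define the *centre* and the *step* of key $x$ by
$$z_x=\min J_x+|J_x|/2,\qquad \tau_x=\min(s_x/2,\,N).$$

**Claim 5.2.** At every node of the path, $z_x$ is within distance $p^6$ of the set $Nx/p+\tau_x\mathbb Z$.

*Proof.* Initially $\min J_x$ is within 1 of $Nx/p+NA_x$, and $NA_x$ is a multiple of the current $\tau_x$.

Consider an earlier update that changed $s_x$ from $s$ to $s/2$. It either left $\min J_x$ unchanged or increased it by the difference between the old and new lengths. By Claim 5.1(2), this difference is within $4p^4$ of $s/2$, which is a multiple of the current $\tau_x$. There have been at most $\log(pN)\le p$ updates.

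Finally, $|J_x|/2$ is within $p^4$ of $s_x/2$, again a multiple of $\tau_x$. The total error is at most $1+4p^5+p^4\le p^6$. ∎

**Fact 5.2.** Let $a,b$ be distinct elements of $\{1,\dots,p-1\}$, and let $N/\tau$ be a power of two. Then $N(a-b)/p$ has distance at least $\tau/p$ from $\tau\mathbb Z$.

Indeed, $p$ is odd and so does not divide the integer $(N/\tau)(a-b)$.

**Claim 5.3.** The path never reaches a comparison between two keys.

*Proof.* Suppose that keys $x$ and $y$ are compared, where $s_x\ge s_y$. The answer is not implied, so $J_x\cap J_y\ne\emptyset$.

*Case 1: $s_x\le p^{10}$.* In a common gap the two keys can be ordered in two ways. By Claim 5.1,
$$E\ge(s_xs_y+1)\prod_{x'\ne x,y}|J_{x'}|\ge(1+p^{-20})(1-\eta)\Pi>\Pi .$$
This contradicts (1).

*Case 2: $s_x>p^{10}$.* We first show that $\mu=|z_x-z_y|$ is at least $p^6$.

*Subcase 2a: $s_y\ge p^8$.* Here $\tau_x$ is a multiple of $\tau_y$, and $\tau_y\ge p^8/2$. Claim 5.2 and Fact 5.2 give
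$$\mu\ge\tau_y/p-2p^6\ge p^6 .$$

*Subcase 2b: $s_y<p^8$.* By Claim 5.1(3), $z_y$ is within $p^8$ of a number $N(u+t/p)$ with integers $u$ and $m<t<p$. In particular $t\ne x$, and $Nu$ is a multiple of $\tau_x\ge p^{10}/2$. Claim 5.2 and Fact 5.2 give
$$\mu\ge\tau_x/p-p^6-p^8\ge p^6 .$$

Next we show that the comparison is too unbalanced. Assume $z_x<z_y$; for the opposite order, reverse the difference and the answer below. Choose $g_x\in J_x$ and $g_y\in J_y$ uniformly and independently, and put $D=g_y-g_x$.

The distribution of $D$ is symmetric about $\mu$ and unimodal. Its support consists of $|J_x|+|J_y|-1\le4s_x$ consecutive integers. The support contains $0$, and hence also $2\mu$. The central values $0,\dots,2\mu$ are the most likely ones, so
$$\Pr[0\le D\le2\mu]\ge\frac{2\mu}{4s_x}\ge\frac{p^5}{2N}\ge2\eta .$$
By symmetry, $\Pr[D\ge0]\ge\frac12(1+2\eta)$.

Every choice of gaps for all keys with $g_x\le g_y$ yields a linear extension with $x<y$. The answer $x<y$ therefore leaves at least
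$$\tfrac12(1+2\eta)(1-\eta)\Pi>\Pi/2$$
linear extensions. By (b), at most $\log\Pi-1$ comparisons remain. This contradicts Observation 2.1. ∎

The path thus ends at a leaf, where $E=1$. There every $J_x$ is a single gap, and $\delta_x=s_x-1\ge0$. By (c), this gap belongs to $Q_x$. By Fact 5.1, two keys lie in the same gap, so $E\ge2$. This contradiction proves Lemma 8. ∎

### 5.2 Proof of Theorem 3

Let $F$ have variables $X_1,\dots,X_v$ and clauses $C_0,\dots,C_{q-1}$, where $v,q\ge1$ and each clause has at most three literals. We build an insertion system that has an obstruction if $F$ is satisfiable, and on which Sorter wins otherwise.

The idea is as follows. By placing certain variable keys, Adversary writes down a sequence of truth assignments. Other keys check this sequence. If a check fails, its key has enough spare left to be postponed, and this makes room for one further key, the master.

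**The construction.** Put $M=(v+1)q$. Let $L$ be the least power of two with $L\ge16(v+1)$, and let $B$ be the least power of two with $B\ge(M+1)L$. There are *columns* $j=0,\dots,M$, and the clause of column $j$ is $C_{j\bmod q}$. For $1\le i\le v$, put $b_{j,i}=jL+16i$.

We use the following pairwise disjoint intervals, called *sites*.

- For each $j$ and $i$, there are two *light sites*
$$T_{j,i,0}=[b_{j,i}+1,\,b_{j,i}+2],\qquad T_{j,i,1}=[b_{j,i}+6,\,b_{j,i}+7].$$
The *weight* of $T_{j,i,\beta}$ is 9 if setting $X_i=\beta$ makes a literal of the clause of column $j$ true. Otherwise it is 8.
- For each $j<M$, there is a *heavy site* $U_j=[(j+1)L-2,\,(j+1)L-1]$, of weight $H$.

The keys are listed in the table and may be numbered in any order. We define $H$ as the total number of keys in the first five rows. This number does not depend on the spares, and $H>v+1$.

| Keys | Number | Window | Spare |
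|---|---|---|---|
| variable key $(j,i)$ | one for each $j\le M$ and $i$ | $[b_{j,i},\,b_{j,i}+8]$ | $0$ |
| light fillers | $W-1$ for each light site of weight $W$ | that site | $W-1$ |
| link key $(j,i)$ | one for each $j<M$ and $i$ | $[b_{j,i}+4,\,b_{j+1,i}+4]$ | $H+8v-1$ |
| clause key $j$ | one for each $j<M$ | $[jL,\,(j+1)L]$ | $H+8v$ |
| master | one | $[0,B]$ | $MH-1$ |
| heavy fillers | $H-v-1$ for each heavy site | that site | $H-1$ |

All window lengths are powers of two, and all numbers are polynomially bounded in the size of $F$. Call this system $\Sigma$, and put $P_F=P_\Sigma$ and $K_F=K_\Sigma$. Both can be computed in polynomial time.

Link keys and clause keys are called *checkers*. The $v+1$ checkers with index $j$ have *home* $U_j$. The next observation can be read off the coordinates.

**Observation 5.1.**

- The windows of the variable keys are pairwise disjoint. That of $(j,i)$ contains $T_{j,i,0}$ and $T_{j,i,1}$ and meets no other site.
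- The window of clause key $j$ contains $U_j$ and the variable windows of column $j$. It meets no other heavy site or variable window.
- The window of link key $(j,i)$ contains $U_j$, the variable windows $(j,i')$ with $i'>i$, and the variable windows $(j+1,i')$ with $i'<i$. It also contains $T_{j,i,1}$ and $T_{j+1,i,0}$, but is disjoint from $T_{j,i,0}$ and $T_{j+1,i,1}$. Apart from the variable windows $(j,i)$ and $(j+1,i)$, it meets no further heavy site or variable window.

**Satisfiable formulas.** Let $\sigma$ satisfy $F$. Select every heavy site and every light site $T_{j,i,\sigma(X_i)}$. Define $w$ by putting the weight of each selected site on its left endpoint.

A selected light site of weight $W$ overloads its $W-1$ fillers and its variable key. This accounts for $W$ keys.

Each heavy site overloads its $H-v-1$ fillers. Its $v+1$ checkers are overloaded as well:

- Exactly one of $T_{j,i,1}$ and $T_{j+1,i,0}$ is selected. So link key $(j,i)$ covers $U_j$ and $v$ selected light sites, of total weight at least $H+8v$.
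- Clause key $j$ covers $U_j$ and $v$ selected light sites, at least one of which has weight 9. The total is at least $H+8v+1$.

This accounts for $H$ keys per heavy site, and hence for $|w|$ keys in all. The master is also overloaded, so $w$ is an obstruction. By Lemma 8, $S(P_F)\ge K_F+1$.

**An upper bound for every formula.** In both strategies below, Sorter follows this rule.

> As soon as a key is placed in a light site whose fillers are all unplaced, pick those fillers. Any light fillers that remain after all other keys have been placed are picked last.

A filler of a light site of weight $W$ then has load at most $1+(W-2)=W-1$, which is its spare.

Sorter always starts by picking the variable keys. By Observation 5.1, each has load 0. We also note two facts.

**Fact 5.3.** A checker picked before the fillers of its home has load at most $H-1$, which is within its spare.

This holds because only the other $H-1$ keys of the first five rows can contribute to its load.

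**Fact 5.4.** If a heavy site holds at most $v+1$ keys and its fillers are then picked consecutively, each has load at most $(v+1)+(H-v-2)=H-1$.

After the variable keys, let Sorter pick all checkers, then all heavy fillers, and then the master. Only $v+1$ checkers can be placed in any heavy site. So only the master can have load above its spare. By Lemma 7, $S(P_F)\le K_F+1$ for every $F$.

**Unsatisfiable formulas.** Suppose that $F$ is unsatisfiable. We give a winning strategy for Sorter in four phases.

*Phase 1.* Pick the variable keys, following the rule for light fillers. Define $\sigma_j(X_i)=1$ if key $(j,i)$ is placed in $T_{j,i,1}$, and $\sigma_j(X_i)=0$ otherwise.

**Claim 5.4.** After Phase 1, there is a checker $y$ whose window holds at most $d_y-H$ keys.

*Proof.* If a variable key is placed in a light site of weight $W$, then its window holds exactly $W$ keys, all in that site. Otherwise its window holds one key.

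Suppose that $\sigma_j$ falsifies the clause of column $j$ for some $j<M$. Then each variable window in that column holds at most 8 keys. So we can take $y$ to be clause key $j$.

Suppose next that $\sigma_j(X_i)=0$ and $\sigma_{j+1}(X_i)=1$ for some $j<M$ and some $i$. Consider the window of link key $(j,i)$. Variable window $(j,i)$ contributes at most one key to it, and variable window $(j+1,i)$ contributes none. The other $v-1$ variable windows contribute at most $8(v-1)+6$ keys, since each of the two clauses has at most three literals. The total is at most $8v-1$, so we can take $y$ to be this link key.

If neither situation occurs, then $\sigma_j(X_i)$ is nonincreasing in $j$ for each $i$. Hence $\sigma_j\ne\sigma_{j+1}$ for at most $v$ indices $j$. Divide the columns $0,\dots,M-1$ into $v+1$ blocks of $q$ consecutive columns. On some block the assignment is constant. It satisfies all $q$ clauses, which is a contradiction. ∎

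*Phase 2.* Pick all checkers other than $y$, and distinguish two cases.

- If some checker has been placed outside its home, let $U$ be that home, and pick $y$ as well.
- Otherwise, let $U$ be the home of $y$, and keep $y$ in reserve.

The loads are within the spares by Fact 5.3. In both cases $U$ now holds at most $v$ keys, and every other heavy site holds at most $v+1$.

*Phase 3.* Pick the fillers of all heavy sites other than $U$; Fact 5.4 applies to them. Then pick the master. Its load is at most
$$(M-1)(H-v-1)+(H-1)\le MH-1 .$$

*Phase 4.* There are three cases.

*Case 1: $y$ is already placed.* Then $U$ holds at most $v+1$ keys. Pick its fillers, using Fact 5.4.

*Case 2: $y$ is in reserve and the master is outside $U$.* Pick $y$, using Fact 5.3. Now $U$ holds at most $v+1$ keys. Pick its fillers, using Fact 5.4.

*Case 3: $y$ is in reserve and the master is in $U$.* Then $U$ holds exactly $v+1$ keys. Pick its fillers, using Fact 5.4, and then pick $y$. All other checkers lie in their homes and the master lies in $U$, so no light filler has been picked since Phase 1. The keys added to the window of $y$ since then are therefore exactly the $H$ keys in $U$. By Claim 5.4, the load of $y$ is at most $d_y$.

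Sorter wins in every case, and Lemma 7 gives $S(P_F)\le K_F$.

For equality, note that $|I_x|\ge(1-p/N)\,N(B_x-A_x)$ for every key. Hence
$$e(P_F)\ge\prod_x|I_x|\ge(1-p^2/N)\,2^{K_F}>0.99\cdot2^{K_F}. \tag{2}$$
By Observation 2.1, $S(P_F)\ge K_F$. This completes the proof of Theorem 3. ∎

### 5.3 Proof of Theorem 4

Linear sums of interval orders are interval orders, and $e(P\oplus P')=e(P)e(P')$. We also need the following elementary fact.

**Lemma 9.** $S(P\oplus P')=S(P)+S(P')$.

*Proof.* Sorting the summands separately gives the upper bound. For the lower bound, use induction on $e(P)e(P')$; the case of two chains is trivial. Otherwise, an optimal tree without redundant questions starts with a comparison inside one summand, say $P$. One of its outcomes $P_1$ satisfies $S(P_1)\ge S(P)-1$. By induction,
$$S(P\oplus P')\ge1+S(P_1)+S(P')\ge S(P)+S(P').\qquad∎$$

When the keys of $P_F$ are inserted one after another, key $x$ has at most $|I_x|+m$ possible places. Therefore
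$$e(P_F)\le(1+m/N)^m\,2^{K_F}<1.01\cdot2^{K_F}.$$
The lower bound (2) also holds for every $F$.

Let $R$ consist of a two-element chain and one isolated element. It is an interval order with $e(R)=3$ and $S(R)=2$. For $P=P_F\oplus R$ we obtain
$$2^{K_F+1}<e(P)<2^{K_F+2}.$$
Thus $\lceil\log e(P)\rceil=K_F+2$, a value that the reduction can output. By Lemma 9 and Theorem 3, $S(P)$ equals this value if and only if $F$ is unsatisfiable. ∎

### 5.4 Proof of Theorem 5

Let $P_F$ have $n_0$ elements, and put $t=(2n_0)^{\lceil1/\varepsilon\rceil}$. Let $P$ be the linear sum of $t$ copies of $P_F$. It has $n=tn_0$ elements and can be built in polynomial time.

By Lemma 9, $S(P)=tK_F$ if $F$ is unsatisfiable, and $S(P)=tK_F+t$ otherwise. Since $t^\varepsilon\ge2n_0>2n_0^{1-\varepsilon}$, we have $t>2n^{1-\varepsilon}$. An approximation with the stated error therefore distinguishes the two cases. ∎

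## 6 Further complexity results for sorting

Verifying a proposed exact value is both NP-hard and coNP-hard.

**Corollary 10.** Deciding whether $S(P)=k$ is DP-hard, even for interval orders.

*Proof.* Given 3-CNF formulas $F$ and $G$, it is DP-complete to decide whether $F$ is satisfiable and $G$ is not [15]. By Theorem 3 and Lemma 9, this holds exactly when
$$S(P_F\oplus P_G\oplus P_G)=K_F+2K_G+1.\qquad∎$$

Restricting attention to simple algorithms does not remove the difficulty. For a poset with a designated chain, an *insertion algorithm* adds the remaining elements to the chain one at a time by binary search, choosing their order adaptively.

**Corollary 11.** Let $\mathcal A$ be any class of comparison algorithms that contains the insertion algorithms. Given a poset with a designated chain and an integer $k$, it is coNP-hard to decide whether some member of $\mathcal A$ sorts it with at most $k$ comparisons.

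*Proof.* The upper bounds in Theorem 3 are attained by insertion algorithms, and the lower bounds hold for all algorithms. ∎

## 7 Further observations

Theorem 3 and Lemma 6 show that SORTABILITY is coNP-hard and lies in PSPACE. We have not proved completeness for either class.

**Open Problem 1.** Is SORTABILITY PSPACE-complete?

Our reduction needs many keys with overlapping windows, so its posets have unbounded width.

**Open Problem 2.** Can $S(P)$ be computed in polynomial time for posets of bounded width, or at least for width two?

The results concern the value of a position and do not show that good moves are hard to find. Indeed, $P_F$ can be sorted in polynomial time with at most $S(P_F)$ comparisons. One runs Phase 1, continues with Phases 2–4 if a checker as in Claim 5.4 exists, and uses the other strategy of Section 5.2 if none does.

**Open Problem 3.** Is there a polynomial-time algorithm that sorts every poset $P$ with at most $S(P)$ comparisons?

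## 8 Concluding remarks

Unless P = NP, the minimum number of comparisons needed to finish a sort cannot be computed in polynomial time, or even estimated within $n^{1-\varepsilon}$. This already holds when keys with known ranges are to be inserted into one sorted list. In particular, the general question decided at each step of the exhaustive searches for optimal sorting procedures is intractable. The values of $S$ on antichains, which those searches aim at, are a special case that our theorems leave undetermined.
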